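# Multiple Collisions Without Contact Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distler and Doyle showed that the Green–Seiberg contact term between two Neveu–Schwarz (NS) vertex operators is not needed if their collision is described in plumbing coordinates. We extend this to any number of vertex operators, in any superconformal field theory, by one formula that covers all nested collisions at once. The odd moduli are integrated out according to Kirchhoff's sum over spanning trees. The resulting measure is real-analytic, is exactly the highest component of a superfield, and has no spurious singularity in any channel. We also prove that no holomorphic prescription can do this. In any genus, with any NS and Ramond punctures, compactified supermoduli space has a holomorphic projection compatible with its boundary if and only if its odd dimension is at most one. In odd dimension three or more it has no holomorphic projection at all, even at tree level.

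---

The geometric cure for contact terms runs into trouble as soon as there are three vertex operators. Green and Seiberg [1] found that the product of two (0)-picture operators violates world-sheet supersymmetry unless a δ-function is added to it. Distler and Doyle [2] traced this to the choice of even modulus held fixed while the odd moduli are integrated out. One should hold fixed the plumbing parameter, whose square is $Z_{12}$, where

$$Z_{ij}=z_i-z_j-\theta_i\theta_j .$$

The measure then acquires an $L_{-1}$ term, the product becomes the highest component of a superfield, and no δ-function is required. With a third puncture we would like to hold fixed $Z_{12}$, $Z_{23}$ and $Z_{31}$. But

$$Z_{12}+Z_{23}+Z_{31}=-\Delta,\qquad \Delta=\theta_1\theta_2+\theta_2\theta_3+\theta_3\theta_1 ,$$

so these are not the separations of three ordinary points. Curing two channels leaves a contact term in the third. With $k$ punctures there are $2^k-k-1$ clusters that can collide, and the collisions can be nested.

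In principle one knows what to do. The measure is intrinsically defined on supermoduli space [3,4], and Witten's rule is to place the cutoff on the plumbing parameters [4,5]. A smooth prescription obeying this rule can be assembled from a partition of unity. Equivalently [7], one can divide moduli space into cells and add vertical-integration terms on their walls [6]. String field theory supplies the tree-level corrections recursively [8]. On the sphere, a smooth gauge slice was developed in [9], and NS amplitudes were computed in global coordinates in [10]. We do not know of an earlier closed formula that is correct in every channel for general $k$.

Our first result is such a formula, eq. (2.1). One regards the punctures as the nodes of an electrical network, with resistance $|z_i-z_j|^2$ and electromotive force $\theta_i\theta_j$ on the link $(ij)$, and shifts each puncture by its potential. We shall see that this respects every plumbing parameter simultaneously and gives the Ward identity of [2] exactly for all $k$. States removed by the GSO projection produce no singularities of their own. At tree level one obtains a single integrand on ordinary moduli space, with no cells and no boundary corrections.

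The formula is not holomorphic, and our second result explains why. Let $d=2g-2+n+r$ be the number of odd moduli in genus $g$ with $n$ NS and $2r$ Ramond punctures. We prove that the compactified supermoduli space has a holomorphic projection respecting the plumbing parameters exactly when $d\le1$, and has no holomorphic projection of any kind when $d\ge3$.

For the four-punctured sphere, the need for a non-split transformation somewhere was already pointed out in [2]. Donagi and Witten [11] proved that uncompactified supermoduli space is not projected for $g\ge5$, and this is now known for $g\ge3$ [12]. The punctured cases known to us [11,13] have $g\ge2$ and a number of punctures bounded in terms of $g$. For the compactified space, genus two was treated by Felder, Kazhdan and Polishchuk [14], whose notion of compatibility with the boundary we use. Corrêa and Noja [15] then settled all the unpunctured cases. Our argument allows any number of punctures and includes genus zero and one.

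## 1. Preliminaries

### 1.1. The Measure

As in [2], we work in the heterotic string and leave the superconformal theory unspecified. Let $V_1,\dots,V_k$ be mutually local NS superconformal primaries of the matter theory, with weights $(h,\bar h)=(\tfrac12,1)$. They sit at points $(z_i|\theta_i)$ in one superconformal coordinate patch of an arbitrary surface, with left-moving coordinates $\tilde z_i$. The rest of the surface is a spectator. We write $z_{ij}=z_i-z_j$, and similarly for other coordinates.

Let $\Psi=V_1(z_1,\tilde z_1)\cdots V_k(z_k,\tilde z_k)$. Let $G_i$ and $L_i$ denote $G_{-1/2}$ and $L_{-1}$ acting on $V_i$, normalized by $\{G_i,G_j\}=2\delta_{ij}L_i$. (Our $G$ is twice that of [2].) The product of superfields is

$$F(z,\tilde z,\theta)=\prod_i e^{\theta_iG_i}\,\Psi . \tag{1.1}$$

Inside a correlation function, $F$ is single-valued and is holomorphic in $z$ and $\tilde z$ separately near $\tilde z=\bar z$. Once the ghost insertions are evaluated, the measure is $F\,d^kz\,d^k\tilde z\,d^k\theta$, independently of local coordinates at the punctures [3,4]. By $\int d^k\theta$ we mean the coefficient of $\theta_1\cdots\theta_k$, written on the left.

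To integrate out the $\theta_i$ we must say what is held fixed. We choose single-valued functions $\xi_i(y,\bar y,\theta)$, bilinear in $\theta$, and set

$$z_i=y_i+\xi_i,\qquad \tilde z_i=\bar y_i . \tag{1.2}$$

We call such a choice a *slicing*. It gives the measure $\mu[\xi]\,d^{2k}y$ on ordinary configuration space, where

$$\mu[\xi]=\int d^k\theta\;\det\Big(1+\frac{\partial\xi}{\partial y}\Big)\,F(y+\xi,\bar y,\theta). \tag{1.3}$$

The slicing $\xi=0$ gives $G_k\cdots G_1\Psi$, the product of (0)-picture operators.

The measures of two slicings differ by a total derivative. Put $\xi^\lambda=\xi^0+\lambda(\xi^1-\xi^0)$ and $M=1+\partial\xi^\lambda/\partial y$. Differentiating (1.3) in $\lambda$ and using the identity $\sum_j\partial_{y_j}\big(\det M\,(M^{-1})_{ji}\big)=0$, we find

$$\mu[\xi^1]-\mu[\xi^0]=\sum_j\frac{\partial K_j}{\partial y_j},\qquad
K=\int d^k\theta\int_0^1 d\lambda\;\det M\;M^{-1}(\xi^1-\xi^0)\,F(y+\xi^\lambda,\bar y,\theta). \tag{1.4}$$

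As a $(2k-1)$-form, $K$ is the integral over $\lambda$ and $\theta$ of the pullback of $F\,d^kz\,d^k\tilde z$. When $\xi^0=0$ and $\xi^1$ is a correct slicing, the flux of $K$ into the collisions is what one would otherwise add by hand as contact terms.

### 1.2. The Plumbing Coordinates

We describe nested collisions by iterating the plumbing fixture of [17,2]. The underlying bosonic charts are the standard ones of [18].

A *bracketing* $\mathcal N$ is a maximal family of subsets of $I=\{1,\dots,k\}$, each with at least two elements, any two of which are nested or disjoint. It has $k-1$ members, including $I$. Each $S\in\mathcal N$ is the disjoint union of two parts, each of which is a member or a single point. Let $a(S)=\max S$, let $b(S)$ be the largest element of the part not containing $a(S)$, and let $e_S$ be the link $(b(S),a(S))$. By induction, the links $e_R$ with $R\subseteq S$ form a spanning tree of $S$.

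We take as coordinates $z_k,\tilde z_k,\theta_k$ and the variables $t_S,\tau_S,\tilde q_S$ defined by

$$Z_{e_S}=T_S^2,\qquad \theta_{e_S}=T_S\tau_S,\qquad \tilde z_{e_S}=\prod_{R\supseteq S}\tilde q_R,\qquad T_S=\prod_{R\supseteq S}t_R . \tag{1.5}$$

Here and below $R$ runs over members of $\mathcal N$. For $k=2$ this is the change of variables of [2], up to the sign of $\tau$.

The other superdistances follow from the identity $Z_{il}=Z_{ij}+Z_{jl}+\theta_{ij}\theta_{jl}$. Let $S$ be the smallest member containing $i$ and $j$. The tree path from $i$ to $j$ uses only links $e_R$ with $R\subseteq S$. So $Z_{ij}$ is a sum of terms $\pm T_R^2$ and $\pm T_RT_{R'}\tau_R\tau_{R'}$ with $R,R'\subseteq S$. Each is divisible by $T_S^2$, and therefore

$$Z_{ij}=T_S^2\,U_{ij}(t,\tau),\qquad U_{ij}\ \text{a polynomial}. \tag{1.6}$$

Its body $u_{ij}(t)=U_{ij}(t,0)$ is a polynomial in the $t_R^2$ with constant term $\pm1$. The *chart* of $\mathcal N$ is the region where no $u_{ij}$ vanishes.

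Every stable limit of the $k$ punctures lies in such a chart. The clusters that have bubbled off form a nested family $\mathcal N_0$, and we may take any bracketing containing it. At the limit, $t_S=0$ exactly for $S\in\mathcal N_0$. The sphere carrying such an $S$ has superconformal coordinates

$$\Big(\frac{z-z_a-\theta\theta_a}{T_S^2}\;\Big|\;\frac{\theta-\theta_a}{T_S}\Big),\qquad a=a(S).$$

It is sewn to the next larger sphere $S'$ with plumbing parameter $T_S/T_{S'}$, where $T_{S'}=1$ for the original surface. This parameter is $t_S$ times an invertible factor. The remaining coordinates give the positions of the special points on the components. So (1.5) are plumbing coordinates.

The only dynamical input we need is the operator product expansion in these coordinates. Each neck contributes $t_S^{2L_0}\tilde q_S^{\bar L_0}$, and each operator inside it is rescaled. Near the limit, $F$ is thus a sum of terms

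$$f\prod_{S\in\mathcal N_0}t_S^{\,2h_S-|S|}\;\tilde q_S^{\,\bar h_S-|S|}, \tag{1.7}$$

where $f$ is holomorphic in the chart and $(h_S,\bar h_S)$ are the lowest weights of a tower of states in the neck $S$. Locality requires $h_S-\bar h_S\in\frac12\mathbb Z$. If infinitely many towers occur, our statements about singularities are meant term by term.

We can now say which slicings are correct. Define ordinary coordinates $s_S$, $q_S=s_S^2$ and $\sigma_S$ from $(y,\theta)$ by

$$y_{e_S}=\hat T_S^2,\qquad \theta_{e_S}=\hat T_S\sigma_S,\qquad \hat T_S=\prod_{R\supseteq S}s_R . \tag{1.8}$$

Then $y_{ij}=\hat T_S^2u_{ij}(s)$, with $S$ as in (1.6), and $\tilde q_S=\bar q_S$. Let

$$\epsilon_{ij}=\frac{Z_{ij}}{y_{ij}}-1=\frac{\xi_i-\xi_j-\theta_i\theta_j}{y_{ij}} . \tag{1.9}$$

A slicing is *regular* at a point of the chart if $\xi_k$ and all the $\epsilon_{ij}$ are analytic there in $(s,\bar q,\sigma,y_k,\bar y_k,\theta_k)$. Comparing (1.5) with (1.8) gives

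$$t_S=s_S\Big(\frac{1+\epsilon_{e_S}}{1+\epsilon_{e_{S^+}}}\Big)^{1/2},\qquad \tau_S=\frac{\sigma_S}{(1+\epsilon_{e_S})^{1/2}} . \tag{1.10}$$

Here $S^+$ is the next larger member of $\mathcal N$, and its factor is absent for $S=I$. For a regular slicing, $t_S/s_S$ is analytic and invertible. The ordinary cutoff $|q_S|>\varepsilon$ is then a cutoff on the plumbing parameter, as [2,4] require.

## 2. The calculation

### 2.1. The Slicing

Let $\Gamma$ be a spanning tree on $I$. Define $\xi^\Gamma_i$ to be the sum of $\theta_a\theta_b$ over the steps $a\to b$ of the path in $\Gamma$ from $i$ to $k$. This is the unique slicing with $\xi_k=0$ and $Z_{ab}=y_{ab}$ on every link of $\Gamma$. It applies the prescription of [2] to those links only. Our slicing is a weighted average over all trees:

$$\boxed{\;\xi_i=\frac{\sum_\Gamma w_\Gamma\,\xi_i^\Gamma}{\sum_\Gamma w_\Gamma},\qquad w_\Gamma=\prod_{(ab)\in\Gamma}\frac1{|y_a-y_b|^2}\;} \tag{2.1}$$

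We write $\mu_k$ for its measure (1.3).

To show that (2.1) is regular, we first recognize it as the solution of a least-squares problem. This step is Kirchhoff's theorem [19]. With $\xi_k=0$, write (1.9) as $\epsilon=A\xi-\beta$, where

$$(A\xi)_{ij}=\frac{\xi_i-\xi_j}{y_{ij}},\qquad \beta_{ij}=\frac{\theta_i\theta_j}{y_{ij}},\qquad i<j .$$

The matrix $A$ has $\binom k2$ rows and $k-1$ columns. A maximal minor $\det A_\Gamma$ vanishes unless its rows form a spanning tree $\Gamma$, and then $|\det A_\Gamma|^2=w_\Gamma$. Consider the equation

$$A^\dagger\epsilon=0 . \tag{2.2}$$

Let $A^{(i)}$ be $A$ with its $i$-th column replaced by $\beta$. Cramer's rule and the Cauchy–Binet formula give the solution

$$\xi_i=\frac{\det(A^\dagger A^{(i)})}{\det(A^\dagger A)}=\frac{\sum_\Gamma\overline{\det A_\Gamma}\,\det A^{(i)}_\Gamma}{\sum_\Gamma|\det A_\Gamma|^2}.$$

Since $\det A^{(i)}_\Gamma=\xi_i^\Gamma\det A_\Gamma$ for each tree, this is (2.1).

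Now fix a chart, and let $\Gamma$ be its own tree $\{e_S\}$. For the slicing $\xi^\Gamma$ we have $t=s$ and $\tau=\sigma$. By (1.6),

$$\epsilon^\Gamma_{ij}=\frac{U_{ij}(s,\sigma)}{u_{ij}(s)}-1,$$

which is holomorphic throughout the chart. The difference $\epsilon-\epsilon^\Gamma=A(\xi-\xi^\Gamma)$ lies in the image of $A$, while by (2.2) $\epsilon$ is orthogonal to that image. Hence $\epsilon$ is the orthogonal projection of $\epsilon^\Gamma$ onto $(\operatorname{im}A)^\perp$.

The matrix $A$ is singular at a collision, but its image is not. Apply $A$ to the basis vectors $q_R\,\partial y/\partial q_R$. The results are the columns of

$$B_{ij,R}=q_R\frac{\partial\log y_{ij}}{\partial q_R}=[R\supseteq S]+q_R\frac{\partial\log u_{ij}}{\partial q_R},$$

where $S$ is as in (1.6) and the bracket is $1$ if the inclusion holds and $0$ otherwise. This matrix is holomorphic in $q$ throughout the chart. Its rows $ij=e_S$ form the constant unitriangular matrix $[R\supseteq S]$, so it has full rank everywhere, including the boundary. Thus $B^\dagger B$ is invertible, and

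$$\epsilon=\big(1-B(B^\dagger B)^{-1}B^\dagger\big)\,\epsilon^\Gamma \tag{2.3}$$

is analytic in $(s,\bar q,\sigma)$. The chart was arbitrary. So *the slicing (2.1) is regular at every collision, however deeply nested.*

### 2.2. The Ward Identity

Put $\rho=\theta_k$ and $\theta_i=\rho+\eta_i$. Then $\theta_a\theta_b=\eta_a\eta_b+(\eta_a-\eta_b)\rho$. The last term telescopes along every path to $k$, so

$$\xi_i(\theta)=\xi_i(\eta)+\eta_i\rho .$$

The extra term is independent of $y$ and drops out of the determinant in (1.3). From $G_i^2=L_i$ we have

$$e^{\eta_i\rho L_i}\,e^{(\rho+\eta_i)G_i}=1+(\rho+\eta_i)G_i+\eta_i\rho L_i=e^{\rho G_i}e^{\eta_iG_i}.$$

Multiplying over $i$, with $G=\sum_iG_i$, gives

$$F\big(y+\xi(\theta),\bar y,\theta\big)=e^{\rho G}\,F\big(y+\xi(\eta),\bar y,\eta\big).$$

Since $\theta_1\cdots\theta_k=\eta_1\cdots\eta_{k-1}\rho$, we conclude that

$$\mu_k=G\,\Phi_k,\qquad 
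\Phi_k=\int d^{k-1}\theta\;\Big[\det\Big(1+\frac{\partial\xi}{\partial y}\Big)F(y+\xi,\bar y,\theta)\Big]_{\theta_k=0}. \tag{2.4}$$

The operator $G$ is the supercurrent integrated around the whole cluster, that is, $G_{-1/2}$ acting on the neck. So *for every $k$, and at any separation, $\mu_k$ is the highest component of a superfield.*

For $k=2$ there is one tree, $\xi_1=\theta_1\theta_2$, and

$$\mu_2=(L_1+G_2G_1)\Psi=(G_1+G_2)G_1\Psi .$$

This is the result of [2]. For $k=3$, let $c_{ij}=|y_{ij}|^2/Q$ with $Q=|y_{12}|^2+|y_{13}|^2+|y_{23}|^2$. The three trees give $\xi_1=\theta_1\theta_3+c_{13}\Delta$ and $\xi_2=\theta_2\theta_3-c_{23}\Delta$, so

$$\Phi_3=G_2G_1\Psi+\frac{\partial}{\partial y_1}(c_{13}\Psi)-\frac{\partial}{\partial y_2}(c_{23}\Psi). \tag{2.5}$$

Here $Z_{ij}-y_{ij}=-c_{ij}\Delta$ for $ij=12,23,31$. The mismatch $\Delta$ is shared among the three channels, and each share vanishes as that channel degenerates.

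### 2.3. The Singularities

Call a state *allowed* if its spin $h-\bar h$ lies in $\mathbb Z+\frac12$, like that of the $V_i$. The identity, which would give a tachyon pole, is not allowed. Neither are the $(1,1)$ operators associated with auxiliary fields. Put $h'=h$ for an allowed state, and $h'=h+\frac12$ otherwise.

Take any regular slicing and one term (1.7). Exactly $|S|-1$ members of $\mathcal N$ are contained in $S$, so $\prod_ST_S=\prod_St_S^{|S|-1}$. At fixed $\theta$, equations (1.5) and (1.8) then give, up to constants,

$$d^kz=dz_k\prod_St_S^{2|S|-2}\,d\log t_S,\qquad 
d^k\tilde z=d\bar y_k\prod_S\bar q_S^{\,|S|-1}\,d\log\bar q_S,$$

$$\int d^k\theta=\prod_Ss_S^{1-|S|}\int d\theta_k\prod_Sd\sigma_S .$$

At fixed $\theta$ we also have $d\sigma_S=-\sigma_S\,d\log\hat T_S$. By (1.10) and regularity, $dz_k$ and each $d\log t_S$ are therefore combinations of $d\log s_R$, $d\log\bar q_R$, $dy_k$ and $d\bar y_k$ with analytic coefficients. The function $f$ and all powers of $t_S/s_S$ are analytic as well.

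The total power of $s_S$ is $(2h_S-|S|)+(2|S|-2)+(1-|S|)=2h_S-1$. So the term contributes

$$g(s,\bar q)\prod_{S\in\mathcal N_0}s_S^{2h_S-1}\,\bar q_S^{\,\bar h_S-1}\,\frac{d^2q_S}{|q_S|^2},$$

where $g$ is an analytic density in the remaining coordinates, analytic also in the $s_S$ and $\bar q_S$.

The full measure is single-valued in $y$, so we may average over each monodromy $q_S\to e^{2\pi i}q_S$. This keeps the part of $g$ even in $s_S$ if the state is allowed, and the odd part if it is not. Hence *near any collision, $\mu_k\,d^{2k}y$ is a sum of terms*

$$(\text{real-analytic density})\times\prod_{S\in\mathcal N_0}q_S^{\,h'_S-\frac12}\;\bar q_S^{\,\bar h_S-1}\,\frac{d^2q_S}{|q_S|^2}. \tag{2.6}$$

These are the propagators of allowed states. For comparison, when $k=2$ a state that is not allowed enters the (0)-picture product as $q^{h-1}$, a full power more singular than (2.6). If there are finitely many towers and all have $\operatorname{Re}(h'_S+\bar h_S)>\frac32$, the integral of $\mu_k$ converges absolutely near the collision.

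The same counting applies to the current $K$ of (1.4) between two regular slicings. Indeed $\epsilon$ is affine in $\xi$, so every $\xi^\lambda$ is regular, and the only change is that the differentials above acquire analytic $d\lambda$ components. At a generic point of the collision $S$, the flux of $K$ through $|q_S|=\varepsilon$ is therefore

$$O\big(\varepsilon^{\operatorname{Re}(h'_S+\bar h_S)-3/2}\big), \tag{2.7}$$

which tends to zero under the convergence condition just stated.

This also gives the Ward identity for a subcluster $S$. Apply (2.1) to $S$ alone and leave the other punctures unshifted. That slicing is regular wherever only punctures of $S$ collide. There, $\mu_k$ equals the highest component (2.4) for $S$ times (0)-picture operators elsewhere, up to a total derivative obeying (2.7). No subcluster needs a contact term.

## 3. The obstruction

The weights in (2.1) depend on $\bar y$. We now show that some such dependence is forced.

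Let $\overline{\mathfrak M}$ be the moduli space of stable super Riemann surfaces of genus $g$ with $n$ NS and $2r$ Ramond punctures. We use the following facts from [16]. The space is a smooth compact superorbifold, of odd dimension $d=2g-2+n+r$. The branches of its boundary are the loci $t=0$, where $t$ is the plumbing parameter of a node. Where the parameters of some NS nodes vanish, the remaining coordinates are moduli of the surface cut open at those nodes.

A *holomorphic projection* is an algebra homomorphism $\pi^*$ that lifts local holomorphic functions on the reduced space to even functions on $\overline{\mathfrak M}$. It must commute with changes of orbifold chart, including automorphisms of the surface. It is *compatible* with the boundary if $\pi^*t$ is a multiple of $t$ for every node [14]. This is the holomorphic counterpart of (1.10).

If $d\le1$ there are no even nilpotents, so a projection exists and is compatible. For $d\ge2$ we shall find a contradiction at second order in the odd moduli, and we drop all higher orders from now on.

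One local observation will be used twice. Let two punctures collide, with $Z_{ij}=t^2$ and $\theta_i=\theta_j+t\tau$. Consider a bilinear in the odd moduli that is regular at $t=0$ and invariant under the automorphism $(t,\tau)\to(-t,-\tau)$. It is a combination of $t\tau\theta_l$ and $\theta_l\theta_{l'}$ with coefficients holomorphic in $t^2$. Written in the original $\theta$'s, it therefore has coefficients holomorphic across $z_i=z_j$.

### 3.1. The Sphere

Take the sphere with $m=4$ or $5$ NS punctures. Put puncture $m$ at $(\infty|0)$ and puncture $2$ at $(0|0)$, and set $z_3=1$. Then $Z_{i2}=z_i$ and $\theta_i\theta_j=Z_{i2}-Z_{j2}-Z_{ij}$.

Choose constants $\kappa_{ij}=\kappa_{ji}$. We claim there is a unique derivation $D_\kappa$, from even functions on the interior of supermoduli space to ordinary functions, that acts on all super cross-ratios by

$$D_\kappa\log\frac{Z_{ab}Z_{ce}}{Z_{ac}Z_{be}}=\kappa_{ab}+\kappa_{ce}-\kappa_{ac}-\kappa_{be}. \tag{3.1}$$

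The right side is unchanged by $\kappa_{ij}\to\kappa_{ij}+\alpha_i+\alpha_j$, so we may set $\kappa_{im}=\kappa_{23}=0$. In our gauge the ratios $Z_{ab}/Z_{ac}$ are cross-ratios and $Z_{32}=1$. So (3.1) is equivalent to $D_\kappa Z_{ij}=\kappa_{ij}z_{ij}$ for $i,j<m$, that is,

$$D_\kappa z_i=\kappa_{i2}z_i,\qquad D_\kappa(\theta_i\theta_j)=\kappa_{i2}z_i-\kappa_{j2}z_j-\kappa_{ij}z_{ij}. \tag{3.2}$$

A derivation can be prescribed freely on the even coordinates and the bilinears, which proves the claim. Note that (3.1) does not refer to the gauge.

Suppose the compactified space has a holomorphic projection, and write $\pi^*z_a=z_a+\sum_{i<j}P^a_{ij}(z)\,\theta_i\theta_j$. Then $X_\kappa=D_\kappa\circ\pi^*$ is a holomorphic vector field on the ordinary moduli space $\mathcal M_{0,m}$, with components

$$X_\kappa z_a=\kappa_{a2}z_a+\sum_{i<j}P^a_{ij}\,\big(\kappa_{i2}z_i-\kappa_{j2}z_j-\kappa_{ij}z_{ij}\big). \tag{3.3}$$

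These fields are not all zero. Given a point $z^0$ and a tangent vector $v$ with $v_2=v_3=0$, take $\kappa_{ij}=v_{ij}/z^0_{ij}$. The bracket in (3.3) vanishes at $z^0$, so $X_\kappa=v$ there.

Now let punctures $1$ and $2$ collide, so that $z_1=t^2$. By our observation the $P^a_{ij}$ are holomorphic at $z_1=0$, and $X_\kappa$ extends across this divisor. If $\pi$ is compatible, the observation also applies to $(\pi^*z_1-z_1)/z_1$. Then $X_\kappa z_1$ is divisible by $z_1$, and $X_\kappa$ is tangent to the divisor.

For $m\le5$ every boundary divisor is a collision of two punctures. Since $X_\kappa$ is gauge independent, the same conclusions hold at each of them. For $m=5$, Hartogs' theorem extends the field over the points where two divisors meet. So $X_\kappa$ is holomorphic on all of $\overline{\mathcal M}_{0,m}$.

For $m=4$, compatibility would give a nonzero vector field on $\mathbb P^1$ with three zeros, which is impossible. For $m=5$, the space $\overline{\mathcal M}_{0,5}$ is $\mathbb P^2$ blown up at four general points. A vector field on it descends to one on $\mathbb P^2$ vanishing at those points, and so is zero. Thus *$\overline{\mathfrak M}_{0,4}$ has no compatible projection, and $\overline{\mathfrak M}_{0,5}$ has no projection at all.*

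The distinction is real, because $\pi^*z_1=z_1$ does define a projection of $\overline{\mathfrak M}_{0,4}$. At $z_1=0$ and $z_1=\infty$ it gives $\pi^*t=t$. At $z_1=1$ we have $z_1-1=t^2+t\tau\theta_3$, so $\pi^*t=t+\frac12\tau\theta_3$. This is regular but is not a multiple of $t$.

### 3.2. The General Case

We transfer these results to $\overline{\mathfrak M}$ by restriction. Testing a projection on a subspace is the method of [11], and boundary strata were used for this purpose in [15]. What must be checked is that the projection does not point out of the subspace.

Let $m=4$ if $d=2$ and $m=5$ if $d\ge3$, and put $Y=\overline{\mathfrak M}_{0,m}$ and $p=\min(g,2)$. We map $Y$ to $\overline{\mathfrak M}$ as follows. Join $p$ pairs of its punctures into NS nodes, forming handles. Each of the other $m-2p$ punctures is either kept, or joined by an NS node to a fixed smooth stable surface with vanishing odd moduli. These *tails* carry the remaining genus and punctures, with the Ramond punctures in pairs.

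This can always be arranged. If $g\le2$, there are $n+r=d+2-2g\ge m-2p$ NS punctures and Ramond pairs to distribute, with equality when $m=4$. If $g>2$, one tail of genus $g-2$ carries them all.

Let $t_a$ be the plumbing parameters of the new nodes. Locally, the locus where they all vanish is $Y\times\mathfrak B$, where $\mathfrak B$ parametrizes the tails, and $Y$ sits at one point of $\mathfrak B$. Given a projection of $\overline{\mathfrak M}$, put

$$\nu_a=(\pi^*t_a)\big|_Y .$$

This is a bilinear in the odd moduli of $Y$. If $t_a$ is multiplied by an invertible function, so is $\nu_a$. We show that $\nu_a=0$.

For a tail, the automorphism $\theta\to-\theta$ of the tail alone fixes $Y$ pointwise and reverses the sign of $t_a$. Hence $\nu_a=-\nu_a$.

For a handle, put its two ends at $(0|0)$ and $(\infty|0)$, and normalize $t_a$ using the local coordinates $z$ and $-1/z$. With the other punctures at $(z_l|\theta_l)$,

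$$\nu_a=\sum_{l<j}f_{lj}(z)\,\theta_l\theta_j .$$

Regard $f_{lj}$ as a function of $z_l$, with the other points fixed and distinct. By our observation it is holomorphic when $z_l$ meets one of them. Two limits remain.

As $z_l\to0$, the plumbing coordinates on $Y$ are given by $z_l=t^2$ and $\theta_l=t\tau$. The local coordinate at $0$ that stays good in this limit is $z/t^2$, and the corresponding parameter for the handle is $t_a/t$. So $\nu_a/t$ is regular. It contains the term $f_{lj}\tau\theta_j$, and hence $f_{lj}$ is regular at $z_l=0$.

As $z_l\to\infty$, put $z_l=t^{-2}$ and $\theta_l=\tau/t$. The good local coordinate at $\infty$ is $-1/(t^2z)$, and again $\nu_a/t$ is regular. It now contains $t^{-2}f_{lj}\tau\theta_j$, so $f_{lj}=O(1/z_l)$. By Liouville's theorem $f_{lj}=0$.

Now take a local function $\phi$ on the reduced space of $Y$. Regard it as constant along $\mathfrak B$, and extend it arbitrarily in the $t_a$ to a function $\tilde\phi$. Two extensions differ by a combination of the $t_a$. Since every $\nu_a$ vanishes, the map $\phi\mapsto(\pi^*\tilde\phi)|_Y$ does not depend on the extension, and so defines a projection of $Y$ to second order. The plumbing parameters of $Y$ are restrictions of those of $\overline{\mathfrak M}$, so this projection is compatible if $\pi$ is.

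Comparing with section 3.1, we obtain the result announced above. *The space $\overline{\mathfrak M}$ has a holomorphic projection compatible with its boundary if and only if $d\le1$. If $d\ge3$, it has no holomorphic projection. In particular, with NS punctures only, $\overline{\mathfrak M}_{0,n}$ is projected if and only if $n\le4$.*

When $r=0$ and $g\le2$, the obstruction we have found lies in the component of even spin structures. For $g\ge3$ the tail may have either parity, so both components are obstructed. At $n=0$ this agrees with [15].

## 4. Concluding Remarks

At tree level one coordinate patch suffices, and (2.4) gives the whole $n$-point NS amplitude. Take $k=n-1$, and put $V_n$ at $(\infty|0)$ and $V_k$ at $(0|0)$. The slicing commutes with the remaining symmetry $(y,\theta)\to(c^2y,c\theta)$, which we fix by setting $y_1=1$. Up to normalization,

$$\mathcal A_n=\int\prod_{i=2}^{n-2}d^2y_i\;\langle V_n|\Phi_{n-1}\rangle\Big|_{y_1=1,\;y_{n-1}=0}. \tag{4.1}$$

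Each of the $2^{n-1}-n-1$ boundary divisors is a collision among the first $n-1$ punctures, so (2.6) holds at all of them. The divergences that remain come from allowed states and are treated in the usual way.

As a check, consider a model four-point function that is a pure contact term in the usual treatment:

$$\langle V_4|F\rangle=\frac1{Z_{13}\,\tilde z_{12}\,\tilde z_{23}} .$$

The $1/\tilde z$ singularity is the one responsible for D-term masses [20,5]. With $\theta_3=0$ this function has no $\theta$ dependence, and the picture-changed integrand vanishes identically. Its correct value can be found by analytic continuation. Set $y_2=x$ and multiply by $(Z_{12}\tilde z_{12}/Z_{13}\tilde z_{13})^\alpha$. With $d^2x$ the area element, the picture-changed integral becomes

$$-\alpha\int d^2x\,\frac{|1-x|^{2\alpha-2}}{\bar x}=-\pi,\qquad 0<\alpha<\tfrac12 .$$

Our formula needs no continuation. Directly at $\alpha=0$, eq. (2.5) gives the absolutely integrable function

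$$\langle V_4|\Phi_3\rangle=\frac{(1+\bar x)(2-\bar x)}{\bar x(\bar x-1)}\,\frac1{Q^2},\qquad Q=\tfrac32+2\big|x-\tfrac12\big|^2 .$$

On circles about $x=\frac12$, the first factor averages to $-9$ for radius below $\frac12$ and to $-1$ above it. The integrals of $Q^{-2}$ over these two regions are $\pi/12$ and $\pi/4$. The total is again $-\pi$.

Several things remain to be done. In higher genus, (2.1) is local in the same sense as the calculation of [2]: it handles NS punctures colliding in one patch. We have no comparable closed formula for Ramond collisions or for pinching handles. Section 3 shows only that any such formula must be non-holomorphic once $d\ge2$.

The question of compatible projections is settled above for every $(g,n,r)$. The weaker question of whether any projection exists depends on the case when $d=2$, and there are nine such cases. The sphere with four NS punctures is projected, and unpunctured genus two is not [14]. We have not decided the other seven.
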